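\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\kn}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
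\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\R}{Re}

\begin{document}
\title[A converse to the Artin formalism]{A converse to the Artin formalism for Selberg zeta-functions of cofinite Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem for the Selberg zeta-function of a cofinite Kleinian group and a unitary representation in which some parabolic element has infinite order. Every algebraic relation among such zeta-functions reduces, by the Artin formalism, to relations among those whose representations have finite order on all parabolic elements. In particular, one such zeta-function determines the commensurability class of the group, whether or not the group is arithmetic. As an application we show that a hyperbolic knot is determined, up to mirror image, by the eigenvalues of a single flat magnetic Laplacian on its complement, for every flux outside a finite set of rational values.
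\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Selberg theory of cofinite Kleinian groups was developed by Elstrodt, Grunewald and Mennicke \cite{EGM} in the scalar case, and by Friedman \cite{Fri} for finite-dimensional unitary representations. It attaches to a group $\Gamma$ and a representation $\chi$ a zeta-function $Z(s,\Gamma,\chi)$, which the trace formula ties to the spectrum of the Laplacian $\Delta(\Gamma,\chi)$. The main goal of this paper is to go in the opposite direction, and to recover $\Gamma$ and $\chi$ from the zeta-function.

There is an evident obstruction. The zeta-function is multiplicative in direct sums and is unchanged by induction (\cite{VZ}, \cite{Fri2}, \cite{BS}). This is the \emph{Artin formalism}, and it underlies Sunada's isospectral manifolds \cite{Sun} and the one-cusped examples of \cite{GR}. It only relates commensurable groups. Reid has asked whether isospectral hyperbolic manifolds are always commensurable. The answer is yes for arithmetic surfaces and three-manifolds (\cite{Reid}, \cite{CHLR}), and is not known in the non-arithmetic case (see \cite{FM}).

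Two earlier results obtain rigidity from richer data. Cornelissen and Peyerimhoff \cite{CP}, in analogy with the theorem \cite{CdS} on abelian $L$-series, detect isometry from finitely many specially constructed twisted spectra. They assume that the two manifolds cover a common orbifold. The preprint \cite{QHT} shows that the complex lengths, together with their first derivatives under deformation of the hyperbolic structure, determine the commensurability class of a cusped three-manifold, and determine link complements. Our data are the spectrum of one operator, and no relation between the two groups is assumed.

We identify a Kleinian group with its preimage in $G=\SL(2,\CC)$. By a \emph{pair} $(\Gamma,\chi)$ we mean a cofinite Kleinian group, which may be cocompact and may have torsion, and a finite-dimensional unitary representation with $\chi(-I)=I$. The pair has \emph{finite monodromy} if $\chi(p)$ has finite order for all parabolic $p\in\Gamma$, and \emph{infinite monodromy} otherwise. When there are cusps the second case is the typical one\footnote{On a cusped manifold some real cohomology class is non-zero on a cusp, so almost every character has infinite monodromy.}. Two pairs are \emph{equivalent} if they differ by an isometry of $\HH$, of either orientation, and possibly by replacing $\chi$ with $\overline\chi$. Equivalent pairs have the same zeta-function.

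In \S\ref{secPrim} we use the Artin formalism to write every zeta-function as a product of one factor of finite monodromy and of factors that we call \emph{primitive} (Definition~\ref{defPrim}). Our main result says that nothing further can be done with the primitive factors (see Theorem~\ref{thmMain}).

\begin{thm*}
The zeta-functions of pairwise inequivalent primitive pairs are algebraically independent over the field generated over $\CC$ by the zeta-functions of all pairs of finite monodromy.
\end{thm*}

\begin{cor*}
If $(\Gamma,\chi)$ has infinite monodromy and $Z(s,\Gamma,\chi)=Z(s,\Gamma',\chi')$ for some pair $(\Gamma',\chi')$, then the two pairs have the same primitive factors. In particular $\Gamma\backslash\HH$ and $\Gamma'\backslash\HH$ are commensurable.
\end{cor*}

The difficulty is that the zeta-function lists lengths without saying which geodesics they belong to. Our way around it is to measure the coefficients with a different absolute value on $\CC$, for which the powers of some $\chi(p)$ grow exponentially. A geodesic that spends almost all of its time in one cusp then carries a weight that is doubly exponential in its length. These geodesics stand out from all the others, and their traces lie on finitely many translates of lattices. In \S\ref{secExc} we apply this observation twice. The result is an identity between functions on $G$ in which no conjugation is left, and in \S\ref{secInd} representation theory finishes the proof.

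In \S\ref{secSpec} we return to the Laplacian, and reach finite monodromy of large order as well (Theorem~\ref{thmLarge}). For a hyperbolic knot $\kn\subset S^3$ and $\theta\in\RR/\ZZ$, let $\Delta(\kn,\theta)$ be the Laplacian of the complement, twisted by the character that sends a meridian to $e^{2\pi i\theta}$. Its spectrum is discrete when $\theta\ne0$.

\begin{thm*}
For each hyperbolic knot $\kn$ there is a finite set $\Theta\subset\QQ/\ZZ$ with the following property. If $\theta\notin\Theta$ and $\Delta(\kn,\theta)$ is isospectral to $\Delta(\kn',\theta')$, then $\kn'$ is $\kn$ or its mirror image, and $\theta'=\pm\theta$.
\end{thm*}

The method says nothing about the trivial representation, and Reid's question itself is not settled here.

\section{The Artin Formalism and Primitive Pairs}\label{secPrim}
Let $T\in\Gamma$ be loxodromic, with eigenvalues $a(T)^{\pm1}$, $|a(T)|>1$, and norm $N(T)=|a(T)|^2$. Let $i(T)$ be the index of $\pm\langle T\rangle$ in the centralizer $\mC(T)\subset\Gamma$. Integrating the formula for the logarithmic derivative in \cite[Lemma 6.2]{Fri} gives, for $\R(s)>1$,
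\begin{equation}\label{eqLogZ}
-\log Z(s,\Gamma,\chi)=\sum_{\{T\}}\frac{\tr\chi(T)}{i(T)\,|(\tr T)^2-4|}\,N(T)^{-s}=\sum_{N>1} b(N,\Gamma,\chi)\,N^{-s}.
\end{equation}
The first sum is over the loxodromic conjugacy classes of $\Gamma/\pm I$, and the second defines the coefficients $b(N,\Gamma,\chi)$. The reader may take \eqref{eqLogZ} as the definition of $Z$, since we never use its continuation. The Artin formalism consists of the identities
\begin{equation}\label{eqArtin}
Z(s,\Gamma,\chi\oplus\chi')=Z(s,\Gamma,\chi)Z(s,\Gamma,\chi'),\qquad
Z(s,\Gamma_0,\chi)=Z(s,\Gamma,\Ind_{\Gamma_0}^{\Gamma}\chi).
\end{equation}
The second follows from \eqref{eqLogZ} and the formula for an induced character.

Equivalence of pairs is generated by conjugation in $G$, by the \emph{mirror} operation, which conjugates the matrix entries of $\Gamma$, and by \emph{duality}, $\chi\mapsto\overline\chi$. None of these changes \eqref{eqLogZ}; for duality, replace $T$ by $T^{-1}$. Isomorphic representations are always identified.

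\section*{Horoballs and Labels}
For $z\in\PP^1$ let $U_z\cong\CC$ be the unipotent subgroup of $G$ fixing $z$. If $z$ is a cusp of $\Gamma$, then $\Lambda_z=\Gamma\cap U_z$ is a lattice in $U_z$, of finite index in the stabilizer $\Gamma_z$. We fix a $\Gamma$-invariant family of open horoballs $H_z$, one at each cusp, at mutual distance at least $1$. The group $\Gamma$ acts cocompactly on their complement $X$ (see \cite[Chapter 2]{EGM}). The horoballs within a given distance of $H_w$ form finitely many $\Lambda_w$-orbits. Hence, for cusps $z,w$ and $R>0$,
\begin{equation}\label{eqFin}
\{T\in\Gamma \mid 0<d(H_w,TH_z)\le R\}\ \text{ is a finite union of double cosets }\Lambda_wT_0\Lambda_z .
\end{equation}

Consider unitary characters of infinite order of lattices in $\CC$, and identify two of them if they agree on a common sublattice. An equivalence class is called a \emph{germ}. A \emph{label} $\xi$ \emph{at} $z\in\PP^1$ is a germ on $U_z$. The group $G$ acts on labels by conjugation.

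Given a pair $(\Gamma,\chi)$, let $P_\xi$ be the orthogonal projection onto the sum of those joint eigenspaces of $\chi(\Lambda_z)$ whose characters belong to $\xi$. If $z$ is not a cusp put $P_\xi=0$. We call $\xi$ \emph{active} if $P_\xi\neq0$. The active labels form finitely many $\Gamma$-orbits, and there are none exactly when the monodromy is finite. We have
$$\chi(\gamma)P_\xi\chi(\gamma)^{-1}=P_{\gamma\xi}\qquad(\gamma\in\Gamma),$$
and $P_\xi$ does not change when $\chi$ is restricted to a subgroup of finite index.

\begin{lem}\label{lemLabel}
Let $(\Gamma,\chi)$ be a pair and $\xi$ a label at $z$.

(1) The stabilizer of $\xi$ in $G$ is $\pm U_z$.

(2) If $\eta$ is a label at another point, there are only finitely many cosets $g\Gamma\in G/\Gamma$ for which $g^{-1}\xi$ and $g^{-1}\eta$ are both active.

(3) If $\xi$ is active, there is a label $\eta$ at another point with $P_\xi P_\eta\ne0$.
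\end{lem}
\begin{proof}
(1) An element fixing $z$ acts on $U_z$ as multiplication by some $u\in\CC^*$. If it fixes the germ of $\psi$, then $\psi(u\lambda)=\psi(\lambda)$ on some lattice $L$. So $\psi$ is trivial on $(u-1)L$. As $\psi$ has infinite order, $u=1$.

(2) By (1) the cosets correspond bijectively to the $\Gamma$-orbits of couples of active labels in the $G$-orbit of $(\xi,\eta)$. Also by (1), the map sending an active label to the horoball at its point agrees on each $\Gamma$-orbit with a $G$-equivariant map. So the distance between the two horoballs takes finitely many values on these couples. Now apply \eqref{eqFin}.

(3) Take a parabolic $p\in\Gamma$ not fixing $z$. There are $k\ge1$ with $\chi(p^k)$ as close to $I$ as we wish. Then $\eta=p^k\xi$ is a label at $p^kz\ne z$, and $P_\eta$ is close to $P_\xi$.
\end{proof}

\section*{The Primitive Factors}
Consider pairs whose representation stays irreducible on every subgroup of finite index. Identify two of them if they become isomorphic on a common subgroup of finite index, and call an equivalence class $\sigma$ a \emph{type}. Any representation splits, on some subgroup of finite index, into constituents of this kind. Their types are the \emph{types of the pair}. Let $D_\sigma$ be the stabilizer of $\sigma$ under conjugation by $G$.

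Suppose that $\sigma$ has infinite monodromy and is realized on $\Gamma_0$. Then $D_\sigma$ contains $\Gamma_0$ and permutes the active labels of $\sigma$. By Lemma~\ref{lemLabel}(2) the index $[D_\sigma:\Gamma_0]$ is finite. Thus $D_\sigma$ is a cofinite Kleinian group, even if $\Gamma_0$ is arithmetic.

\begin{defn}\label{defPrim}
A pair $(D,\rho)$ of infinite monodromy is \emph{primitive} if $\rho$ is irreducible, it has only one type $\sigma$, and $D=D_\sigma$.
\end{defn}

For example, a character of infinite monodromy of a maximal Kleinian group is primitive.

\begin{prop}\label{propFactor}
For every pair $(\Gamma,\chi)$ the identities \eqref{eqArtin} give a factorization
$$Z(s,\Gamma,\chi)=Z(s,\Gamma,\chi_0)\prod_{k=1}^{r}Z(s,D_k,\rho_k),$$
where $\chi_0$ is the largest subrepresentation of finite monodromy, each $(D_k,\rho_k)$ is primitive, and its type is a type of $(\Gamma,\chi)$. In particular $D_k$ is commensurable with $\Gamma$. If $\chi\ne\chi_0$ then $r\geq1$.
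\end{prop}
\begin{proof}
We may assume that $\chi$ is irreducible, of infinite monodromy. Choose a normal subgroup of finite index on which $\chi$ has as many irreducible constituents as possible and, subject to this, as few non-isomorphic ones as possible. The isotypic components then correspond to the types of $\chi$. By Clifford's theorem $\Gamma$ permutes them transitively, so each type $\sigma$ has infinite monodromy, and $\chi$ is induced from the representation $\chi_\sigma$ of $\Gamma\cap D_\sigma$ on the $\sigma$-component. Hence
$$Z(s,\Gamma,\chi)=Z\bigl(s,D_\sigma,\Ind_{\Gamma\cap D_\sigma}^{D_\sigma}\chi_\sigma\bigr).$$
The last representation has only the type $\sigma$, so its irreducible constituents are primitive.
\end{proof}

\section{The Independence Theorem}\label{secMain}
\begin{thm}\label{thmMain}
The zeta-functions of pairwise inequivalent primitive pairs are algebraically independent over the field generated over $\CC$ by the zeta-functions of all pairs of finite monodromy.
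\end{thm}

Combining the theorem with Proposition~\ref{propFactor} we have:

\begin{cor}\label{corUnique}
The equality $Z(s,\Gamma,\chi)=Z(s,\Gamma',\chi')$ holds if and only if $Z(s,\Gamma,\chi_0)=Z(s,\Gamma',\chi'_0)$ and the primitive factors of the two pairs agree up to equivalence, with multiplicities. If it holds and $\chi$ has infinite monodromy, then some pair equivalent to $(\Gamma',\chi')$ has a type of infinite monodromy in common with $(\Gamma,\chi)$, and the two orbifolds are commensurable.
\end{cor}

The proof of Theorem~\ref{thmMain} is completed in \S\ref{secInd}. In the rest of this section we collect its tools.

\section*{From Norms to Traces}
Call a set $E\subset\CC$ \emph{negligible} if it has density zero in every translate of every lattice. Given finitely many cofinite Kleinian groups, let $K\subset\CC$ be a number field that contains all their traces \cite[Theorem 3.1.2]{MR} and is stable under complex conjugation. Call $t\in K$ \emph{generic}\footnote{Elements with large Galois group are a standard device in the study of length spectra; compare \cite{PR}.} if $|t^2-4|\notin K$. Then $t^2$ is not real. For $t\notin[-2,2]$ let $N(t)$ be the norm of an element of trace $t$, and put
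$$S(t,\Gamma,\chi)=\sum_{\{T\},\ \tr T=t}\frac{\tr\chi(T)}{i(T)},$$
a finite sum over conjugacy classes of $\Gamma\subset G$.

\begin{lem}\label{lemGeneric}
(1) The non-generic elements of $K$ form a negligible set. For each $d\in K^*$, so do the $t\in K$ for which $(t^2-4)/d$ is a square in $K$.

(2) If $t$ is generic then
$$|t^2-4|\;b(N(t),\Gamma,\chi)=S(t,\Gamma,\chi)+S(\bar t,\Gamma,\chi).$$
\end{lem}
\begin{proof}
(1) A translate $t_0+\ZZ\omega_1+\ZZ\omega_2$ that is not contained in $K$ meets $K$ within a line. Otherwise write $t=t_0+x\omega_1+y\omega_2$. Both $t^2-4$ and $(t^2-4)(\bar t^{\,2}-4)$ are non-constant square-free polynomials in $K[x,y]$. The integer points at which a constant multiple of such a polynomial is a square in $K$ form a thin set, which has density zero \cite[\S\S3.2, 3.4]{Ser}.

(2) By the parallelogram law, $|t|^2+|t^2-4|=2N(t)+2N(t)^{-1}$. So if $t'\in K$ and $N(t')=N(t)$, then $|t'^2-4|=|t^2-4|+r$ with $r=|t|^2-|t'|^2\in K$. Squaring gives $r\,|t^2-4|\in K$, and therefore $r=0$. Thus $t'^2$ and $t^2$ have the same distances from $0$ and from $4$, and $t'$ is one of the four distinct numbers $\pm t,\pm\bar t$. The assertion now follows from \eqref{eqLogZ}.
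\end{proof}

\section*{Exponential Sums on Lattices}
Let $\Psi$ be the germ of a character $\psi$. Some value of $\psi$ is not a root of unity. As in \cite[Lemma 4.1]{Tits}, the field it generates has an absolute value for which this value does not have size $1$. Extend it to an absolute value $|\cdot|_v$ on $\CC$; in the archimedean case this is done with a field automorphism of $\CC$. We say that $v$ is \emph{adapted} to $\Psi$. The function $\log|\psi|_v$ extends to a non-zero $\RR$-linear form on $\CC$, which depends only on $\Psi$ and $v$.

An \emph{exponential term} is a function on $\CC$ that vanishes outside a translate $t_0+\Lambda$ of a lattice and equals $A\psi(t-t_0)$ on it, where $A\in\CC$ and $\psi$ is a unitary character of $\Lambda$. If $f$ is given as a finite sum of such terms, let $f_\Psi$ be the sum of those whose character belongs to $\Psi$.

\begin{lem}\label{lemSep}
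Let $v$ be adapted to $\Psi$. There is $\kappa>0$, depending only on $\Psi$ and $v$, with the following property. If $f$ is a finite sum of exponential terms and $|f(t)|_v\le e^{\kappa|t|}$ for all large $t$ outside a negligible set, then $f_\Psi=0$ everywhere.
\end{lem}
\begin{proof}
Choose $\kappa$ so that $\log|\psi(\lambda)|_v\ge2\kappa|\lambda|$ on some open sector. Let $L$ be a lattice on which $\psi$ is defined, so small that it lies in every lattice of $f$ commensurable with it, and that all characters of $f$ in $\Psi$ equal $\psi$ on $L$.

Fix $t_0\in\CC$. The support of a term whose lattice is not commensurable with $L$ meets $t_0+L$ within a line. So for $\lambda$ in a subset of $L$ of density one,
$$f(t_0+\lambda)=f_\Psi(t_0)\psi(\lambda)+\sum_{k}A_k\psi_k(\lambda),$$
with finitely many characters $\psi_k\neq\psi$ of $L$. Distinct characters are linearly independent. Hence there are finitely many $\lambda_m\in L$ and $\beta_m\in\CC$ with $\sum\beta_m\psi(\lambda_m)=1$ and $\sum\beta_m\psi_k(\lambda_m)=0$ for all $k$. On a set of density one we obtain
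$$|f_\Psi(t_0)\psi(\lambda)|_v=\Bigl|\sum_m\beta_mf(t_0+\lambda+\lambda_m)\Bigr|_v=O(e^{\kappa|\lambda|}).$$
Letting $\lambda\to\infty$ in the sector gives $f_\Psi(t_0)=0$.
\end{proof}

\section*{The Growth of a Representation}
Let $\|\cdot\|_v$ be the largest absolute value of the entries of a matrix, in a fixed basis.

\begin{lem}\label{lemGrowth}
Let $(\Gamma,\chi)$ be a pair, $Q\subset X$ a compact set, and $|\cdot|_v$ an absolute value on $\CC$. There is a constant $C$ such that the following holds for every $R>0$. Let $x,x'\in Q$ and $T\in\Gamma$, and suppose that the geodesic segment from $x$ to $Tx'$ has length $\ell$ and meets each horoball in length at most $\ell-R$. Then
$$\log\|\chi(T)\|_v\le C\bigl(e^{(\ell-R)/2}+(\ell+1)e^{\ell/4}\bigr).$$
\end{lem}
\begin{proof}
The segment meets at most $\ell+1$ horoballs. Replace a chord of length $\ell_k$ by the path on the horosphere with the same ends, which has length $2\sinh(\ell_k/2)\le e^{\ell_k/2}$. All chords but the longest have $\ell_k\le\ell/2$. We obtain a path in $X$ from $x$ to $Tx'$ of length at most $\ell+e^{(\ell-R)/2}+(\ell+1)e^{\ell/4}$. Since $\Gamma$ acts properly and cocompactly on $X$, the word length of $T$ is at most a constant times this quantity. Finally, $\log\|\chi(T)\|_v$ grows at most linearly with the word length.
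\end{proof}

\section{The Contribution of the Long Cusp Excursions}\label{secExc}
The following is in effect throughout this section.

\begin{as}\label{asOne}
We are given finitely many pairs $(\Gamma_i,\chi_i)$ with weights $n_i\in\CC$. The weighted family is invariant under duality, and
$$\sum_in_i\,S(t,\Gamma_i,\chi_i)=0$$
for all $t$ outside a negligible set.
\end{as}

Let $J$ be the disjoint union of the $G$-sets $G/\Gamma_i$. To $j=g\Gamma_i$ attach the weight $n_j=n_i$ and the conjugate $(\Gamma_j,\chi_j)$ of $(\Gamma_i,\chi_i)$ by $g$, with the transported horoballs and projections $P^j_\xi$. Extend $\chi_j$ by zero outside $\Gamma_j$. For labels $\xi$ at $z$ and $\eta$ at $w$, and for $\gamma\in G$, define
\begin{align*}
F_1(\xi,\gamma)&=\sum_{j\in J}n_j\tr\bigl(P^j_\xi\,\chi_j(\gamma)\bigr)&&(\gamma z\ne z),\\
F_2(\xi,\eta,\gamma)&=\sum_{j\in J}n_j\tr\bigl(P^j_\xi P^j_\eta\,\chi_j(\gamma)\bigr)&&(w\ne z).
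\end{align*}
Both sums are finite, by Lemma~\ref{lemLabel}(2) applied to $(\xi,\gamma\xi)$ and to $(\xi,\eta)$. Both are invariant under simultaneous conjugation of their arguments by $G$. Our goal in this section is to show that they vanish.

\section*{The First Excursion}
\begin{prop}\label{propOne}
$F_1(\xi,\gamma)=0$ whenever $\gamma$ does not fix the point of $\xi$.
\end{prop}
\begin{proof}
If $Tz\neq z$, the map $u\mapsto\tr(uT)-\tr T$ is an isomorphism $U_z\to\CC$. It carries a label $\xi'$ at $z$ to a germ $\Psi(\xi',T)$ on $\CC$. The couple $(z,T)$ is conjugate to $\bigl(\infty,\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)\bigr)$, where $t=\tr T$, by an element of $G$ that is unique up to sign. So the $G$-orbit of $(\xi',T)$ is determined by $\tr T$ and $\Psi(\xi',T)$. With $\Psi=\Psi(\xi,\gamma)$ this gives
\begin{equation}\label{eqF1}
F_1(\xi,\gamma)=\sum_in_i\sum_{(\xi',T)}\tr\bigl(P_{\xi'}\chi_i(T)\bigr),
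\end{equation}
where the inner sum is over $\Gamma_i$-orbits of couples with $T\in\Gamma_i$, $\tr T=\tr\gamma$ and $\Psi(\xi',T)=\Psi$.

Choose $v$ adapted to $\Psi$, and $\kappa$ as in Lemma~\ref{lemSep}. Let $R$ be a large constant. For a cusp $z$ of $\Gamma_i$ and $T\in\Gamma_i$, call $(z,T)$ \emph{deep} if $0<d(H_z,TH_z)\le R$. Put
$$f(t)=\sum_in_i\sum_{(z,T)}\tr\chi_i(T),$$
where the inner sum is over $\Gamma_i$-orbits of deep couples with $\tr T=t$.

\emph{The function $f$ is a finite sum of exponential terms.} Fix a representative $z$ of a class of cusps. By \eqref{eqFin} the elements $T$ with $(z,T)$ deep fill finitely many double cosets $\Lambda_zT_0\Lambda_z$. Each $\Lambda_z$-conjugacy class in such a double coset contains exactly one element $uT_0$ with $u\in\Lambda_z$. The stabilizer of $z$, modulo $\pm I$, acts freely on these $T$ by conjugation, so using $\Lambda_z$-classes only introduces a constant factor. Now decompose $\chi_i(u)$ into characters, and use $t=\tr(uT_0)$ as the variable. This writes $f$ as a finite sum of exponential terms, and comparison with \eqref{eqF1} gives
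\begin{equation}\label{eqF1f}
f_\Psi(\tr\gamma)=F_1(\xi,\gamma)\qquad\text{for all large }R.
\end{equation}

\emph{For large $t$, $f(t)$ is a part of the sum $\sum n_iS(t,\Gamma_i,\chi_i)$.} An element $T$ of trace $t$ has translation length $\ell=2\log|t|+o(1)$. Let $(z,T)$ be deep, and conjugate so that $H_z$ is the horoball at $\infty$ of height $1$. The lower left entry $c$ of $T$ satisfies $|c|\le e^{R/2}$, and the axis of $T$ is a semicircle of radius $|t^2-4|^{1/2}/(2|c|)$. So for large $t$ the axis meets $H_z$ in length greater than $\ell/2$. As the horoballs are disjoint, the cusps $z$ with $(z,T)$ deep form a single $\langle T\rangle$-orbit. The group $\mC(T)/\pm I$ acts freely on this set, so $i(T)=1$. Thus $f(t)$ is exactly the contribution of the classes $\{T\}$ that belong to a deep couple.

\emph{The other classes contribute little.} Suppose $T$ belongs to no deep couple. Then its axis meets each $H_z$ in length at most $\ell-R$, since otherwise $d(H_z,TH_z)<R$. After conjugation in $\Gamma_i$ the axis passes through a point $x$ of a fixed compact subset of $X$. Lemma~\ref{lemGrowth}, with $x'=x$, gives
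$$\log|\tr\chi_i(T)|_v\le C\bigl(e^{-R/2}|t|+|t|^{1/2}\log|t|\bigr),$$
with $C$ independent of $R$. By volume comparison there are $O(e^{2\ell})=O(|t|^4)$ such classes. Moreover $i(T)=O(\ell)$, because translation lengths are bounded below and finite subgroups have bounded order. So $|1/i(T)|_v$ is at most a power of $|t|$.

Fix $R$ so large that \eqref{eqF1f} holds and $Ce^{-R/2}<\kappa$. By Assumption~\ref{asOne}, $|f(t)|_v\le e^{\kappa|t|}$ for all large $t$ outside a negligible set. Lemma~\ref{lemSep} gives $f_\Psi=0$.
\end{proof}

\section*{The Second Excursion}
The groups $\Gamma_j$ that contribute to $F_1(\xi,\gamma)$ still vary with $\gamma$. Those that contribute to $F_2(\xi,\eta,\gamma)$ lie in one finite set, and this is the reason for a second step.

\begin{prop}\label{propTwo}
Let $\xi$ be a label at $\infty$ and $\eta$ a label at $0$. Then $F_2(\xi,\eta,\gamma)=0$ for every $\gamma\in G$ whose upper left entry is not $0$, $1$ or $-1$.
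\end{prop}
\begin{proof}
Let $(a,b)$ be the first row of $\gamma$. For $c\in\CC$ put
$$\gamma_c=\begin{pmatrix}a&b\\c&(1+bc)/a\end{pmatrix},\qquad
\gamma'_c=\begin{pmatrix}1/a&b/a^2\\c&a+bc/a\end{pmatrix},\qquad t(c)=a+\frac1a+\frac{b}{a}\,c .$$
The two matrices are distinct, and both have trace $t(c)$. Identify $U_0$ with $\CC$ by $u(\lambda)=\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$, so that
\begin{equation}\label{eqShift}
u(\lambda)\gamma_c=\gamma_{c+a\lambda},\qquad u(\lambda)\gamma'_c=\gamma'_{c+\lambda/a}.
\end{equation}
Let $\psi$ represent $\eta$. Let $\Psi$ be the germ of $x\mapsto\psi(x/a)$, and let $\eta'$ be the label at $0$ given by $\lambda\mapsto\psi(\lambda/a^2)$. We first prove that
\begin{equation}\label{eqSum}
F_2(\xi,\eta,\gamma_c)+F_2(\xi,\eta',\gamma'_c)=0\qquad\text{for all }c\in\CC.
\end{equation}
Choose $v$ adapted to $\Psi$, and $\kappa$ as in Lemma~\ref{lemSep}.

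The set $J_\xi$ of indices for which $\xi$ is active is a finite union of $U_\infty$-orbits. For $c\ne0$ the group $U_\infty$ acts simply transitively, by conjugation, on the matrices with lower left entry $c$ and trace $t(c)$. So Proposition~\ref{propOne}, applied to $(\xi,\gamma_c)$, says that
\begin{equation}\label{eqLevelOne}
\sum_{(j,T)}n_j\tr\bigl(P^j_\xi\chi_j(T)\bigr)=0 .
\end{equation}
Here the sum is over $U_\infty$-orbits of couples with $j\in J_\xi$ and with $T\in\Gamma_j$ of lower left entry $c$ and trace $t(c)$. The distance from $H_\infty$ to $TH_\infty$ is $\ell=2\log|c|+O(1)$. For a large constant $R$, we now call $(j,T)$ \emph{deep} if $\Gamma_j$ has a cusp $w\ne\infty,T\infty$ such that $H_w$ is within distance $R$ of both $H_\infty$ and $TH_\infty$.

\emph{The couples that are not deep.} We can take $j$ from a fixed finite set and, after conjugation by $\Lambda_\infty$, take $T\infty$ in a bounded set. For $|c|\geq1$ the point $T^{-1}\infty=T\infty-t(c)/c$ is then bounded too. The common perpendicular of $H_\infty$ and $TH_\infty$ joins $x$ to $Tx'$, where $x,x'\in\partial H_\infty$ lie above $T\infty$ and $T^{-1}\infty$. It meets each horoball in length at most $\ell-R$. By Lemma~\ref{lemGrowth} each term has $v$-size at most $\exp C(e^{-R/2}|c|+|c|^{1/2}\log|c|)$ for large $c$, with $C$ independent of $R$. There are $O(|c|^4)$ terms. If $R$ is large, their total has $v$-size at most $e^{\kappa|c|}$ for all large $c$.

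\emph{The deep couples.} For large $c$ the cusp $w$ is unique. To see this, represent the image under $g\in G$ of the horoball at $\infty$ of height $1$ by the first column of $g$. Disjoint horoballs with vectors $e,e'$ are at distance $2\log|[e,e']|$, where $[e,e']=\det(e,e')$. Let $e_1,e_2$ represent $H_\infty,TH_\infty$, and let $e_3,e_4$ represent two different choices of $H_w$. The identity
$$[e_1,e_2][e_3,e_4]=[e_1,e_3][e_2,e_4]-[e_1,e_4][e_2,e_3]$$
gives $e^{\ell/2}\le2e^R$, which bounds $c$.

So each deep orbit has exactly one member with $w=0$. For this member $d(H_\infty,H_0)\le R$, which leaves finitely many $j$, independently of $c$. Let $(p,q)$ be the first row of $T$. By \eqref{eqFin}, $T$ lies in finitely many double cosets $\Lambda_0T_0\Lambda_\infty$. Hence $p$ lies in a finite subset of $\CC^*$, and $q$ lies in finitely many translates of lattices. The condition on the trace reads
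$$p+\frac1p+\frac qp\,c=a+\frac1a+\frac ba\,c .$$
It bounds $q$ when $|c|\ge1$, so there are finitely many possible rows. For a given row it holds for at most one $c$, unless $(p,q)=(a,b)$ or $(p,q)=(1/a,b/a^2)$. Thus $T=\gamma_c$ or $T=\gamma'_c$ when $c$ is large. The distance $d(H_0,TH_\infty)$ depends only on $j$ and $p$. It follows that for large $c$ the deep part of \eqref{eqLevelOne} equals
$$f(c)=\sum_{j\in J'}n_j\tr\bigl(P^j_\xi\chi_j(\gamma_c)\bigr)+\sum_{j\in J''}n_j\tr\bigl(P^j_\xi\chi_j(\gamma'_c)\bigr),$$
with finite sets $J',J''$ that do not depend on $c$. As $R$ grows, each of them exhausts the $j\in J_\xi$ for which $0$ is a cusp.

By \eqref{eqShift}, decomposing $\chi_j(u(\lambda))$ into characters writes $f$ as a finite sum of exponential terms. Those of germ $\Psi$ come from $\eta$ in the first sum and from $\eta'$ in the second. So for large $R$ the function $f_\Psi(c)$ is the left side of \eqref{eqSum}. By \eqref{eqLevelOne} we have $|f(c)|_v\le e^{\kappa|c|}$ for large $c$, and Lemma~\ref{lemSep} proves \eqref{eqSum}.

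\emph{The two terms of \eqref{eqSum} are equal.} Let $\bar\xi,\bar\eta$ be the labels given by the complex conjugate characters. The transpose of $P_\xi$ is the projection $P_{\bar\xi}$ of the dual representation. Transposing a product of matrices, we find
$$\tr\bigl(P_\xi P_\eta\,\chi(\gamma_c)\bigr)=\tr\bigl(\overline\chi(\gamma_c^{-1})P_{\bar\eta}P_{\bar\xi}\bigr)=\tr\bigl(P_{\bar\xi}P_{\gamma_c^{-1}\bar\eta}\,\overline\chi(\gamma_c^{-1})\bigr).$$
As the family is invariant under duality, $F_2(\xi,\eta,\gamma_c)=F_2(\bar\xi,\gamma_c^{-1}\bar\eta,\gamma_c^{-1})$. Now conjugate by the half-turn
$$\iota=\begin{pmatrix}i&ib/a\\0&-i\end{pmatrix},\qquad\text{for which}\qquad
\iota\gamma_c^{-1}=\begin{pmatrix}i/a&0\\ic&-ia\end{pmatrix},\qquad \iota\gamma_c^{-1}\iota^{-1}=\gamma'_c .$$
The element $\iota$ acts on $U_\infty$ by $-1$, and $\iota\gamma_c^{-1}$ acts on $U_0$ by $-a^2$. Hence $\iota\bar\xi=\xi$ and $\iota\gamma_c^{-1}\bar\eta=\eta'$. So the two terms of \eqref{eqSum} are equal, and both vanish. Since $\gamma$ is one of the $\gamma_c$, the proof is complete.
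\end{proof}

\section{The Separation of the Primitive Pairs}\label{secInd}
We need a variant of B.~H.~Neumann's lemma on coverings by cosets \cite{Neu}.

\begin{lem}\label{lemNeumann}
Let $D$ be a cofinite Kleinian group, and $\Phi$ a function on $D$ whose left translates span a finite-dimensional space. Suppose that $\Phi$ vanishes outside $Y\cup D_1\cup\dots\cup D_r$, where $Y$ is a proper algebraic subset of $G$ and the $D_k$ are subgroups of infinite index. Then $\Phi=0$.
\end{lem}
\begin{proof}
Suppose $\Phi\ne0$. Finitely many translates of $\Phi$ span all the others, so they have no common zero. Thus $D$ is covered by finitely many translates of $Y$ and finitely many left cosets of the $D_k$. Some coset of $D_r$ is not used, and is therefore covered by the sets that are not cosets of $D_r$. Translating, we can replace each coset of $D_r$ by finitely many translates of those sets. After $r$ such steps $D$ is covered by finitely many translates of $Y$. This is impossible, because $D$ is Zariski dense.
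\end{proof}

\begin{prop}\label{propLinear}
Let $(\Gamma_i,\chi_i)$ be finitely many pairs, each primitive or of finite monodromy, with the primitive ones pairwise inequivalent. Let $n_i\in\CC$, and suppose that
$$\sum_in_i\,b(N(t),\Gamma_i,\chi_i)=0$$
for all $t\in K$ outside a negligible set. Then $n_i=0$ for every primitive pair.
\end{prop}
\begin{proof}
Enlarge the family by adding to each pair its dual, its mirror image, and the dual of its mirror image, all with the weight $n_i$. Duality preserves $S(t)$, the mirror operation replaces it by $S(\bar t)$, and $S(t)=0$ for $t\notin K$. So by Lemma~\ref{lemGeneric} the enlarged family satisfies Assumption~\ref{asOne}.

Let $(D,\rho)$ be one of the given primitive pairs, with type $\sigma$ and weight $n$. By Lemma~\ref{lemLabel}(3) there are labels at distinct points with $P_\xi P_\eta\ne0$ in $\rho$. After conjugating $(D,\rho)$ we may assume that the points are $\infty$ and $0$. Let $J_0$ be the finite set of $j\in J$ for which both labels are active. These pairs are all primitive. Let $J_1\subset J_0$ consist of the $j$ for which $\Gamma_j$ is commensurable with $D$, and put
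$$\Phi(\gamma)=\sum_{j\in J_1}n_j\tr\bigl(P^j_\xi P^j_\eta\,\chi_j(\gamma)\bigr),\qquad\gamma\in D.$$
Each term is a matrix coefficient of a subgroup of finite index, extended by zero, so the translates of $\Phi$ span a finite-dimensional space. For $j\in J_0\setminus J_1$ the subgroup $D\cap\Gamma_j$ has infinite index in $D$. By Proposition~\ref{propTwo}, $\Phi$ vanishes outside these subgroups and a proper algebraic subset. By Lemma~\ref{lemNeumann}, $\Phi=0$.

Choose a common subgroup $D_0$ of finite index in $D$ and in the $\Gamma_j$, $j\in J_1$. Take it so small that each $\chi_j$ restricts to a multiple of one irreducible representation, and that these are isomorphic exactly when the types agree. For fixed $\gamma\in D$, the $j$-th term of $\Phi(\delta\gamma)$, as a function of $\delta\in D_0$, is a sum of matrix coefficients of that irreducible representation. Matrix coefficients of non-isomorphic irreducible representations are linearly independent. Hence the terms of type $\sigma$ add up to zero by themselves.

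For these terms $\Gamma_j=D_\sigma=D$, and $\chi_j$ is an irreducible representation of $D$. Applying linear independence once more, we find that the terms with $(\Gamma_j,\chi_j)=(D,\rho)$ add up to zero. There is at least one such term. All of them have weight $n$, because the given primitive pairs are inequivalent, and each equals $n\tr(P_\xi P_\eta\,\rho(\gamma))$. Since $\rho$ is irreducible and $P_\xi P_\eta\neq0$, this trace is not identically zero. Therefore $n=0$.
\end{proof}

\section*{Completion of the Proof of the Independence Theorem}
We pass from linear to algebraic independence by means of derivations, in the manner of Shapiro and Sparer \cite{SS}. Suppose that Theorem~\ref{thmMain} is false. Then there are pairs $(\Gamma_i,\chi_i)$, $1\le i\le m$, as in Proposition~\ref{propLinear}, whose zeta-functions $Z_i$ satisfy a relation $Q(Z_1,\dots,Z_m)=0$ over $\CC$, while those of finite monodromy among them are algebraically independent. Take $Q\ne0$ of least degree. It involves a primitive variable, say $Z_1$.

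To a loxodromic element of trace $t$ attach its \emph{block} $\beta$, the set consisting of the classes of $t^2-4$ and $\bar t^{\,2}-4$ in $K^*/K^{*2}$. Distinct blocks are disjoint. In the vector space $\overline\QQ^*\otimes\QQ$ the group $\Gal(\overline\QQ/K)$ acts on $a(T)$ and $\overline{a(T)}$ through the characters of order at most two given by these classes. So the groups generated by the norms of different blocks are multiplicatively independent. In other words, the monoid $\mS$ generated by all the norms is the direct sum of the monoids $\mS_\beta$ generated by the norms of each block.

Let $\mA$ be the integral domain of formal Dirichlet series $\sum_{N\in\mS}c_NN^{-s}$. The relation $Q=0$ holds in $\mA$. Write $N_\beta$ for the $\beta$-component of $N$, and define a derivation of $\mA$ by $\partial_\beta N^{-s}=(\log N_\beta)N^{-s}$. Let $\mathbf b(N)\in\CC^m$ be the vector with entries $b(N,\Gamma_i,\chi_i)$. Then
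$$\mathbf v_\beta=\Bigl(\frac{\partial_\beta Z_i}{Z_i}\Bigr)_{i}=-\sum_{N\in\mS_\beta,\ N>1}(\log N)\,\mathbf b(N)\,N^{-s}.$$
Put $y_i=Z_i\,(\partial Q/\partial Z_i)(Z_1,\dots,Z_m)$. By the minimality of $Q$ we have $y_1\neq0$, and differentiating the relation shows that the linear form $\mathbf y=(y_i)$ annihilates every $\mathbf v_\beta$.

Let $W_\beta\subset\CC^m$ be the span of the $\mathbf b(N)$ with $N\in\mS_\beta$. Choose a finite set $F$ of blocks for which $W=\sum_{\beta\notin F}W_\beta$ has least dimension. Removing finitely many further blocks then does not change $W$. By Lemma~\ref{lemGeneric}(1) the $t\in K$ with block in $F$ form a negligible set. So, by Proposition~\ref{propLinear}, every linear form on $\CC^m$ that vanishes on $W$ vanishes on the first basis vector $\mathbf e_1$. That is, $\mathbf e_1\in W$.

We claim that the $\mathbf v_\beta$ with $\beta\notin F$ span $W$ over the field of fractions of $\mA$. Let $\mathbf v_{\beta_1},\dots,\mathbf v_{\beta_k}$ be a maximal independent set among them. If $k<\dim W$, some non-zero linear form on $W$, with coefficients that are series supported on $\mS_{\beta_1}\cdots\mS_{\beta_k}$, annihilates these vectors, and hence every $\mathbf v_\beta$ with $\beta\notin F$. For $\beta\ne\beta_1,\dots,\beta_k$, comparing coefficients in the direct sum shows that the form annihilates $W_\beta$. These spaces span $W$, which is a contradiction and proves the claim.

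It follows that $\mathbf y$ annihilates $\mathbf e_1$, although $y_1\ne0$. This proves Theorem~\ref{thmMain}. \qed

\section{The Spectrum of the Laplacian}\label{secSpec}
In this section we work modulo $\pm I$, and $\Gamma$ and $\Gamma'$ are torsion-free. Following \cite{Fri}, we call $\chi$ \emph{regular} if no cusp stabilizer fixes a non-zero vector. This holds exactly when $\Delta(\Gamma,\chi)$ has discrete spectrum \cite[Lemma 2.5, Theorem 2.6]{Fri}. Two Laplacians are \emph{isospectral} if they are unitarily equivalent.

\begin{thm}\label{thmLarge}
Let $\Gamma\backslash\HH$ be a non-compact manifold of finite volume, and let $d\ge1$. There is an integer $m=m(\Gamma,d)\geq1$ with the following property. Let $\chi$ be regular of dimension $d$, with $\chi(p)^m\ne I$ for some parabolic $p\in\Gamma$. If $\Delta(\Gamma,\chi)$ is isospectral to $\Delta(\Gamma',\chi')$, then $\Gamma\backslash\HH$ and $\Gamma'\backslash\HH$ are commensurable.
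\end{thm}
\begin{proof}
Let $g$ be even, smooth and compactly supported, and let $h(1+t^2)$ be its Fourier transform. For regular $\chi$ the trace formula \cite[Theorem 3.1]{Fri} reads
\begin{equation}\label{eqTrace}
\sum_kh(\lambda_k)=-\frac{\vol(\Gamma\backslash\HH)\dim\chi}{2\pi}\,g''(0)+C_\chi\, g(0)+\sum_{N>1}b(N,\Gamma,\chi)(\log N)\,g(\log N),
\end{equation}
where $C_\chi$ does not depend on $g$. So the spectrum determines the zeta-function and the product $\vol(\Gamma\backslash\HH)\dim\chi$. Volumes of hyperbolic three-manifolds are bounded below, and each is attained finitely often \cite[Chapters 5 and 6]{Thu}. This leaves finitely many possibilities for $\Gamma'$, up to conjugacy, and for $d'=\dim\chi'$.

Fix one for which the manifolds are not commensurable. The couples $(\chi,\chi')$ with equal zeta-functions form a real algebraic subset of $\Hom(\Gamma,U(d))\times\Hom(\Gamma',U(d'))$, so it has finitely many connected components. By Corollary~\ref{corUnique}, $\chi$ has finite monodromy at every point of it. For a parabolic $p$ the characteristic polynomial of $\chi(p)$ therefore takes countably many values there, and so is constant on each component. Let $p$ run through generators of representatives of the cusp subgroups, and let $m$ be a common multiple of the orders of the finitely many eigenvalues that occur.
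\end{proof}

\section*{Knot Complements}
Let $\Gamma$ be the group of a hyperbolic knot $\kn$, with meridian $\mu$. Let $\chi_\theta$ be the character with $\chi_\theta(\mu)=e^{2\pi i\theta}$, and write $Z(s,\kn,\theta)=Z(s,\Gamma,\chi_\theta)$. We do not distinguish a knot from its mirror image.

\begin{thm}\label{thmKnot}
Let $\kn$ be a hyperbolic knot.

(1) If $\theta$ is irrational and $Z(s,\kn,\theta)=Z(s,\kn',\theta')$, then $\kn'=\kn$ and $\theta'=\pm\theta$ in $\RR/\ZZ$.

(2) There is a finite set $\Theta\subset\QQ/\ZZ$ such that the same conclusion holds whenever $\theta\notin\Theta$ and $\Delta(\kn,\theta)$ is isospectral to $\Delta(\kn',\theta')$.
\end{thm}
\begin{proof}
(1) Write $\chi=\chi_\theta$ and $\chi'=\chi_{\theta'}$. By Corollary~\ref{corUnique}, $\theta'$ is irrational, and we may assume that $(\Gamma,\chi)$ and $(\Gamma',\chi')$ have the same type $\sigma$. The group $D=D_\sigma$ contains $\Gamma$ and $\Gamma'$.

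Let $z$ be the fixed point of $\mu$. As $\chi$ is one-dimensional, there is exactly one active label at $z$. So the stabilizer $D_z$ fixes it, and by Lemma~\ref{lemLabel}(1) $D_z$ is unipotent and commutes with $\mu$. Since $\Gamma$ is transitive on the cusps, $D=\Gamma D_z$. Hence the conjugates of $\mu$ under $D$ are its conjugates under $\Gamma$, and these generate $\Gamma$. It follows that $\Gamma$ is normal in $D$ and that $\chi$ is $D$-invariant. The character of $\Ind_\Gamma^D\chi$ is therefore $[D:\Gamma]\chi$, with $\chi$ extended by zero. The same statements hold for $\Gamma'$.

The operations that define equivalence form a group in which the conjugations have index four. Let $E$ be the stabilizer of $\sigma$ in this group. It contains $D$ as a normal subgroup of finite index. Two primitive pairs of type $\sigma$ are equivalent exactly when they lie in one $E$-orbit. The primitive factors of our two pairs are the constituents of $\Ind_\Gamma^D\chi$ and $\Ind_{\Gamma'}^D\chi'$. So, by Corollary~\ref{corUnique}, these two representations have the same sum of translates under $E/D$. Comparing dimensions gives $[D:\Gamma]=[D:\Gamma']$, and comparing characters gives
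\begin{equation}\label{eqKnot}
\sum_{e\in E/D}\chi_e=\sum_{e\in E/D}\chi'_e\qquad\text{on }D .
\end{equation}
Here $(\Gamma_e,\chi_e)$ and $(\Gamma'_e,\chi'_e)$ are the translates of the two pairs, with the characters extended by zero.

Write $\chi_e=\exp(2\pi i\theta h_e)$, with $h_e:\Gamma_e\to\ZZ$ a surjective homomorphism. All the $\chi_e$ have type $\sigma$, and $\theta$ is irrational. So any two $h_e$ agree on a subgroup of finite index, and hence wherever both are defined. Thus the non-zero terms on the left of \eqref{eqKnot} at a given point are all equal. The same is true on the right.

Evaluate \eqref{eqKnot} at a meridian $\mu'$ of $\Gamma'$. The right side is a positive multiple of $\chi'(\mu')$. So $\mu'\in\Gamma_e$ for some $e$, and $\chi_e(\mu')=\chi'(\mu')$. As $\Gamma_e$ is normal in $D$, it contains $\Gamma'$, and the equality of indices gives $\Gamma_e=\Gamma'$. The complements are therefore isometric, and $\kn'=\kn$ by the theorem of Gordon and Luecke \cite{GL}. Finally $h_e(\mu')=\pm1$, so $\theta'=\pm\theta$.

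(2) Put $0$ in $\Theta$. By \eqref{eqTrace}, isospectrality forces equal volumes and equal zeta-functions. Only finitely many knots $\kn'$ have the volume of $\kn$. For each of them consider the points $(e^{2\pi i\theta},e^{2\pi i\theta'})$ at which the zeta-functions agree but the conclusion fails. They form a semi-algebraic set. By (1), applied to either knot, both coordinates are roots of unity. The set is thus countable, and hence finite.
\end{proof}

The theorem has a consequence in which no representation appears.

\begin{cor}
A hyperbolic knot is determined, up to mirror image, by the sequence of ordinary Selberg zeta-functions of the $n$-fold cyclic covers of its complement, $n\geq1$.
\end{cor}
\begin{proof}
Write $b(N,\Gamma,\chi_\theta)=\sum_kb_k(N)e^{2\pi ik\theta}$. This is a finite sum with $b_k=b_{-k}$. By \eqref{eqArtin} the $n$-fold cover has coefficients $n\sum_{n\mid k}b_k(N)$. These determine $b_0(N)$ when $n$ is large, and then every $b_k(N)$ by downward induction on $|k|$. Now apply Theorem~\ref{thmKnot}(1).
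\end{proof}

\begin{rem}
Some hypothesis on the pairs is necessary in a converse to the Artin formalism. Bartel and Page \cite{BP}, refining the construction of Vign\'eras, found closed hyperbolic three-orbifolds that are isospectral on functions but not on one-forms. Their zeta-functions coincide. Direct sums, induction and equivalence all respect the spectrum on one-forms, so this coincidence does not come from \eqref{eqArtin}. We also note that the proofs above give no effective bound for the integer $m(\Gamma,d)$ or for the set $\Theta$.
\end{rem}

\end{document}
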